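\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[all]{xy}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\renewcommand{\theenumi}{\roman{enumi}}
\newcommand{\term}[1]{\textit{\textbf{#1}}}
\newcommand{\Lpq}{L(\ell_p,\ell_q)}
\newcommand{\iJ}{\mathcal J}
\newcommand{\iK}{\mathcal K}
\newcommand{\fss}{\mathcal J^{\mathrm{FSS}}}
\newcommand{\Ipq}{I_{p,q}}
\newcommand{\JI}{\mathcal J^{I_{p,q}}}
\newcommand{\JH}{\mathcal J^{\ell_2}}

\begin{document}

\title[Four closed ideals in $L(\ell_p,\ell_q)$]
{Four closed ideals in $L(\ell_p,\ell_q)$:\\ an elementary proof}
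\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $1<p<2<q<\infty$. Sari, Schlumprecht, Tomczak-Jaegermann and
Troitsky separated four proper closed ideals in $\Lpq$ and located them
in the lattice of all closed ideals. We give a short proof of their
theorem which uses calculus, linear algebra, and the inequalities of
H\"older and Khintchine. The main step is the second derivative test,
applied at a point where $\norm{Rx}_q/\norm{x}_p$ is smallest on a
finite-dimensional subspace.
\end{abstract}

\maketitle

\section{Introduction}

The algebra $L(\ell_p)$, $1\le p<\infty$, has a single non-zero proper
closed ideal \cite{Calkin,GMF}. The algebra $L(\ell_p\oplus\ell_q)$ with
$p<q$ has more, and \cite[Theorem~5.3.2]{Pietsch} reduces their
description to that of the closed ideals in $\Lpq$. By an \term{ideal}
in $\Lpq$ one means a linear subspace which is stable under composition
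with $L(\ell_q)$ on the left and with $L(\ell_p)$ on the right.

We consider four closed ideals: the compact operators $\iK$, the closed
ideal $\JI$ generated by the inclusion $\Ipq\colon\ell_p\to\ell_q$, the
finitely strictly singular (FSS) operators $\fss$, and the closure $\JH$
of the operators that factor through $\ell_2$. Continuing work of
Milman \cite{Milman}, Sari, Schlumprecht, Tomczak-Jaegermann and
Troitsky obtained the following result.

\begin{theorem}[\cite{SSTT}]\label{main}
Let $1<p<2<q<\infty$, and let $\iJ$ be a non-zero closed ideal in $\Lpq$.
\begin{enumerate}
\item\label{m1} $\iK\subseteq\iJ$, and if $\iJ\ne\iK$ then
  $\JI\subseteq\iJ$.
\item\label{m2} If $\iJ\not\subseteq\fss$ then $\JH\subseteq\iJ$.
\item\label{m3} Neither of $\fss$ and $\JH$ contains the other.
\item\label{m4} $\iK\subsetneq\JI\subseteq\fss\cap\JH$.
\end{enumerate}
In particular, $\iK$, $\JI$, $\fss$ and $\JH$ are four distinct non-zero
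proper closed ideals.
\end{theorem}

These assertions give all the arrows of the diagram in \cite{SSTT}:
{\footnotesize
\[
\xymatrix@R=2pt@C=16pt{
& & & & \fss \ar@{=>}[dr] & &\\
\{0\} \ar@{=>}[r] & \iK \ar@{=>}[r] & \JI \ar@{.>}[r] &
\fss\cap\JH \ar@{-->}[ur] \ar[dr] & &
\fss\vee\JH \ar@{.>}[r] & \Lpq\\
& & & & \JH \ar@{-->}[ur] & &
}
\]}%
Every arrow is an inclusion, and those that are not dotted are strict.
A solid arrow points to an immediate successor, and a double arrow to
the only one. Many more closed ideals have been found since
\cite{Schl,SZ,FSZ}. Our aim is to simplify the proof of
Theorem~\ref{main}.

The difficult parts are (\ref{m2}) and, above all, the fact that a
certain block Hadamard operator $U$ is FSS when $p$ and $q$ are
conjugate. In \cite{SSTT} both rest on the existence of well
complemented Euclidean subspaces inside arbitrary subspaces of $\ell_p$
and $\ell_q$. The second also uses a stabilization theorem for Lipschitz
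functions on spheres, in order to pass to a single block. This is
followed by an argument due to Pisier, which combines Maurey's
factorization theorem, Grothendieck's inequality and complex
interpolation of Schatten classes. The later outline in \cite{Schl}
also relies on Euclidean subspaces and on Pisier's argument.
The closest related result is that of Lef\`evre and Rodr\'iguez-Piazza
\cite[Theorem~5.1]{LRP}, by which the Fourier transform
$L_p\to L_{p'}$ is FSS for $1<p<2$. (We quote it from \cite{EGL} and
have not been able to compare its proof with ours. We claim no novelty
for the rate of decay in Theorem~\ref{Ufss}.)

None of these tools is used below. Nor do we need Pe{\l}czy\'nski's
decomposition, the Riesz--Thorin theorem, or Milman's lemma on flat
vectors. They are replaced by one observation. If $x$ minimizes
$\norm{Rx}_q/\norm{x}_p$ on a subspace $E$, then the second derivative
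test at $x$ compares two \emph{quadratic} forms on $E$. It says that $R$
remains bounded below on $E$ for the weighted $\ell_2$ norms with weights
$\abs{x}^{p-2}$ and $\abs{Rx}^{q-2}$.

We prove this in Section~\ref{sec:weights}. In Section~\ref{sec:hilbert}
one gliding hump argument gives both (\ref{m1}) and (\ref{m2}).
In Section~\ref{sec:fss} we show that $U$ is FSS, treating all blocks and
all exponents at once. Section~\ref{sec:not} shows that $U\notin\JH$ and
completes the proof.

\section{Notation and preliminaries}

Scalars are real or complex. Except in the last remark we assume that
$1<p<2<q<\infty$. A prime denotes the conjugate exponent, and we fix
\[
 \frac1s=\frac12-\frac1q,\qquad
 \frac1t=\frac1p-\frac12=\frac12-\frac1{p'},\qquad
 C=\sqrt{\frac{q-1}{p-1}}.
\]
We write $D_\alpha$ for the diagonal matrix with diagonal $\alpha$.
In any sequence space, $P_m$ is the projection onto the first $m$
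coordinates and $Q_m=I-P_m$. The closed ideal generated by $R$ is
$\iJ^R$. A non-zero ideal contains all operators of rank one, so every
non-zero closed ideal contains $\iK$.

The \term{Bernstein numbers} of an operator $R$ are
\[
 b_k(R)=\sup_{\dim E=k}\ \min_{x\in E,\ \norm{x}=1}\norm{Rx},
\]
with $b_k(R)=0$ if the domain has dimension less than $k$. They are
non-increasing, $b_1(R)=\norm{R}$, and $R$ is \term{FSS} if
$b_k(R)\to0$. The definition gives
$b_k(ARB)\le\norm{A}\,b_k(R)\norm{B}$ and
$\abs{b_k(R)-b_k(S)}\le\norm{R-S}$. It is standard that $\fss$ is a
closed ideal; for sums, see also Remark~\ref{sums}. If $R\in\Lpq$, then
$P_mRP_m\to R$ uniformly on the unit ball of each finite-dimensional
subspace, and therefore
\begin{equation}\label{sections}
 b_k(R)=\lim_{m\to\infty}b_k(P_mRP_m).
\end{equation}

Call a sequence of coordinate projections \term{disjoint} if the
corresponding sets of coordinates are pairwise disjoint. Let
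$(\sigma_n)$ and $(\tau_n)$ be two such sequences, let
$1\le u\le v<\infty$, and let $T_n\in L(\ell_u,\ell_v)$ be uniformly
bounded. Since $\norm{\cdot}_v\le\norm{\cdot}_u$, the series
$\sum_n\sigma_nT_n\tau_n$ converges pointwise and
\begin{equation}\label{blocks}
 \Bigl\lVert\sum_n\sigma_nT_n\tau_n\Bigr\rVert\le\sup_n\norm{T_n}.
\end{equation}

The next lemma is the usual gliding hump; compare the approximation by
two block-diagonal operators in \cite[Section~4]{SSTT}.

\begin{lemma}\label{hump}
Let $R\in\Lpq$. Let $0=m_0<m_1<\cdots$, where each term is sufficiently
large in terms of the preceding ones, and put
$\pi_n=P_{m_n}-P_{m_{n-1}}$. Then there is an operator $R'$ such that
$R-R'$ is compact and
\[
 \pi_iR'\pi_j=
 \begin{cases}
  \pi_iR\pi_j&\text{if }\abs{i-j}\le1,\\
  0&\text{otherwise.}
 \end{cases}
\]
\end{lemma}

\begin{proof}
The operators $R\pi_n$ and $\pi_nR$ have finite rank, and $Q_m\to0$
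pointwise on $\ell_q$ and on $\ell_{p'}$. Hence the finite rank operator
$K_n=Q_{m_{n+1}}R\pi_n+\pi_nRQ_{m_{n+1}}$ has norm at most $2^{-n}$ once
$m_{n+1}$ is large enough. Take $R'=R-\sum_{n\ge1}K_n$.
\end{proof}

\section{The second derivative test}\label{sec:weights}

In this section we reduce the Bernstein numbers of a matrix acting from
$\ell_p^N$ to $\ell_q^N$ to those of a matrix acting on $\ell_2^N$.

\begin{lemma}\label{weights}
For every $R\colon\ell_p^N\to\ell_q^N$ and every $k$ there are
non-negative vectors $\alpha,\beta$ with
$\norm{\alpha}_s=\norm{\beta}_t=1$ such that
\[
 b_k(R)\le C\,b_k\bigl(D_\alpha RD_\beta\colon\ell_2^N\to\ell_2^N\bigr).
\]
\end{lemma}

\begin{proof}
We may assume that $b_k(R)=1$. By compactness there are a
$k$-dimensional subspace $E$ on which $\norm{z}_p\le\norm{Rz}_q$, and
vectors $x\in E$ and $y=Rx$ with $\norm{x}_p=\norm{y}_q=1$. Since
$(a^p-1)/p\le(a^q-1)/q$ for all $a\ge0$, we have
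\[
 \tfrac1p\bigl(\norm{z}_p^p-\norm{x}_p^p\bigr)\le
 \tfrac1q\bigl(\norm{Rz}_q^q-\norm{y}_q^q\bigr)\qquad(z\in E).
\]
Fix $h\in E$ and put $g=Rh$. Add these inequalities for
$z=x\pm\varepsilon h$, where $\varepsilon>0$, and divide by
$\varepsilon^2$. This gives
\begin{equation}\label{second}
 \sum_j\Delta_p(x_j,h_j)\le\sum_i\Delta_q(y_i,g_i),
\end{equation}
where
\[
 \Delta_\rho(\xi,\eta)=
 \frac{\abs{\xi+\varepsilon\eta}^\rho+\abs{\xi-\varepsilon\eta}^\rho
       -2\abs{\xi}^\rho}{\rho\,\varepsilon^2}\ge0.
\]

Let $\varepsilon\to0$. If $\xi\ne0$ then
$\Delta_\rho(\xi,\eta)\to\kappa\abs{\xi}^{\rho-2}\abs{\eta}^2$, where
$\kappa=\rho-1$ for real scalars. For complex scalars
$\kappa=1+(\rho-2)\cos^2\theta$, with $\theta$ the angle between $\xi$
and $\eta$. In either case $\kappa\ge p-1$ when $\rho=p$, and
$\kappa\le q-1$ when $\rho=q$. If $\xi=0$ and $\eta\ne0$, then
$\Delta_\rho(\xi,\eta)=\frac2\rho\varepsilon^{\rho-2}\abs{\eta}^\rho$
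tends to $0$ for $\rho=q$ and to $\infty$ for $\rho=p$. Thus the right
side of \eqref{second} stays bounded. This forces $h_j=0$ whenever
$x_j=0$, and in the limit
\begin{equation}\label{forms}
 (p-1)\sum_{x_j\ne0}\abs{x_j}^{p-2}\abs{h_j}^2\le
 (q-1)\sum_i\abs{y_i}^{q-2}\abs{g_i}^2.
\end{equation}

Put $\alpha_i=\abs{y_i}^{q/2-1}$ and $\beta_j=\abs{x_j}^{1-p/2}$. Then
$\alpha_i^s=\abs{y_i}^q$ and $\beta_j^t=\abs{x_j}^p$, so
$\norm{\alpha}_s=\norm{\beta}_t=1$. Each $h\in E$ equals $D_\beta u$ for
a unique $u$ vanishing off the support of $x$. These vectors $u$ form a
$k$-dimensional space, and \eqref{forms} says that
$\norm{u}_2\le C\norm{D_\alpha RD_\beta u}_2$.
\end{proof}

By H\"older's inequality, $D_\beta\colon\ell_2^N\to\ell_p^N$ and
$D_\alpha\colon\ell_q^N\to\ell_2^N$ are contractions.

\begin{corollary}\label{identity}
If $R\colon\ell_p^N\to\ell_q^N$ and $b_k(R)>c>0$, then the identity of
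$\ell_2^k$ can be written as $ARB$ with $\norm{B}\le1$ and
$\norm{A}\le C/c$.
\end{corollary}

\begin{proof}
By Lemma~\ref{weights} there is an isometric embedding
$J\colon\ell_2^k\to\ell_2^N$ such that $D_\alpha RD_\beta J$ is bounded
below by $c/C$. As an operator between Hilbert spaces, it has a left
inverse $L$ of norm at most $C/c$. Take $A=LD_\alpha$ and $B=D_\beta J$.
\end{proof}

\begin{remark}\label{sums}
On Hilbert spaces the $b_k$ are the singular values, which satisfy
$b_{2k-1}(M+M')\le b_k(M)+b_k(M')$. Lemma~\ref{weights} and
\eqref{sections} then give
$b_{2k-1}(R+S)\le C\bigl(b_k(R)+b_k(S)\bigr)$ in $\Lpq$. This reproves
that $\fss$ is closed under addition.
\end{remark}

\begin{remark}
With another constant, Lemma~\ref{weights} can be derived from the
theorems of Kwapie\'n \cite{Kwapien} and Maurey \cite{Maurey}; the point
here is the direct proof. Obtaining weights from an extremal problem is
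in the spirit of Lewis's change of density \cite{Lewis}. The use of
second derivatives to produce a Hilbertian norm is an old idea in the
theory of smooth Banach spaces; see, e.g., \cite{Meshkov}.
\end{remark}

\section{The formal identity and $\ell_2$-factorable operators}
\label{sec:hilbert}

Parts (\ref{m1}) and (\ref{m2}) of Theorem~\ref{main} both come from the
following lemma.

\begin{lemma}\label{glue}
Let $T=\sum_n\sigma_nY_nX_n\tau_n$, where $(\sigma_n)$ and $(\tau_n)$
are disjoint sequences of coordinate projections, and the operators
$X_n\colon\ell_p\to\ell_2^{k_n}$ and $Y_n\colon\ell_2^{k_n}\to\ell_q$
are uniformly bounded. If $R\in\Lpq$ and $b_{k_n}(Q_mRQ_m)>c>0$ for all
$m$ and $n$, then $T\in\iJ^R$.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{hump} to $R$. By \eqref{sections}, applied to
$Q_{m_{2n-1}}RQ_{m_{2n-1}}$, we can take each $m_{2n}$ so large that also
$b_{k_n}(\pi_{2n}R\pi_{2n})>c$. Corollary~\ref{identity} provides
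uniformly bounded $A_n$ and $B_n$ for which $A_n\pi_{2n}R\pi_{2n}B_n$ is
the identity of $\ell_2^{k_n}$. By \eqref{blocks},
\[
 A=\sum_n\sigma_nY_nA_n\pi_{2n}\in L(\ell_q),\qquad
 B=\sum_n\pi_{2n}B_nX_n\tau_n\in L(\ell_p).
\]
Since $\pi_{2i}R'\pi_{2j}=0$ for $i\ne j$, we get $AR'B=T$. Finally,
$R'\in\iJ^R$ because $\iK\subseteq\iJ^R$.
\end{proof}

\begin{proposition}\label{noncompact}
If $R\in\Lpq$ is not compact, then $\Ipq\in\iJ^R$.
\end{proposition}

\begin{proof}
Since $R-Q_mRQ_m$ has finite rank,
$b_1(Q_mRQ_m)\ge\operatorname{dist}(R,\iK)>0$ for every $m$. Apply
Lemma~\ref{glue} to $T=\Ipq$, with $k_n=1$ and with $\sigma_n$ and
$\tau_n$ the projections onto the $n$-th coordinate.
\end{proof}

\begin{theorem}\label{nonfss}
If $R\in\Lpq$ is not FSS, then $\JH\subseteq\iJ^R$.
\end{theorem}

\begin{proof}
In any subspace of dimension $k+2m$, the conditions $P_mx=0$ and
$P_mRx=0$ define a subspace of dimension at least $k$ on which $Q_mRQ_m$
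agrees with $R$. Hence, for all $k$ and $m$,
\[
 b_k(Q_mRQ_m)\ge b_{k+2m}(R)\ge\inf_lb_l(R)>0.
\]
Thus $\iJ^R$ contains every operator $T$ of the form described in
Lemma~\ref{glue}.

It suffices to show that $\iJ^R$ contains each $S=YX$ with
$X\colon\ell_p\to\ell_2$ and $Y\colon\ell_2\to\ell_q$. By
Lemma~\ref{hump}, applied to $S$, this operator is a compact perturbation
of
\[
 S'=\sum_n\sigma_nYX\pi_n,\qquad
 \sigma_n=\pi_{n-1}+\pi_n+\pi_{n+1}\quad(\pi_0=0).
\]
The range of $X\pi_n$ lies in a subspace of $\ell_2$ isometric to some
$\ell_2^{k_n}$. Splitting the sum according to the residue of $n$ modulo
$3$, we therefore write $S'$ as a sum of three operators of the required
form. Hence $S'\in\iJ^R$, and so $S\in\iJ^R$.
\end{proof}

The following example is a concrete form of the non-FSS operator used in
\cite{Milman,SSTT}.

\begin{proposition}\label{rademacher}
$\JH\not\subseteq\fss$.
\end{proposition}

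\begin{proof}
Give $\Omega_n=\{-1,1\}^n$ the uniform probability, and let $G_n$ be the
orthogonal projection of $L_2(\Omega_n)$ onto the span of the $n$
coordinate functions. By Khintchine's inequality, the $G_n$ are
uniformly bounded from $L_2$ to $L_q$ and from $L_2$ to $L_{p'}$. By
duality they are also uniformly bounded from $L_p$ to $L_2$. Identify
$\bigl(\bigoplus_nL_\rho(\Omega_n)\bigr)_\rho$ isometrically with
$\ell_\rho$ for $\rho=p,2,q$. Since $G_n=G_n^2$, it follows from
\eqref{blocks} that $G=\bigoplus_nG_n\colon\ell_p\to\ell_q$ is bounded
and factors through $\ell_2$. For $f$ in the range of $G_n$ we have
$\norm{Gf}=\norm{f}_{L_q}\ge\norm{f}_{L_p}$. Hence $b_n(G)\ge1$ for
all $n$.
\end{proof}

\section{The block Hadamard operator is FSS}\label{sec:fss}

Let $H_0=(1)$ and
$H_{n+1}=\left(\begin{smallmatrix}H_n&H_n\\H_n&-H_n\end{smallmatrix}\right)$.
With $N=2^n$, the matrix $H_n$ is a symmetric $N\times N$ matrix of signs
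and $H_n^2=NI$, so $W_n=N^{-1/2}H_n$ is orthogonal. Put $r=\max\{s,t\}$.
The operator considered in \cite{SSTT} is
\begin{equation}\label{Udef}
 U=\bigoplus_{n=1}^\infty U_n,\qquad
 U_n=N^{-1/\min\{p',q\}}H_n=N^{1/r}W_n.
\end{equation}

Lemma~\ref{weights} leaves us with an orthogonal matrix multiplied on
both sides by diagonal matrices. We split such a product into a part of
small norm and a Hilbert--Schmidt part. This method is due to Cwikel
\cite{Cwikel}, and the cut-off below is borrowed from \cite{HKRV}. The
estimate takes the place of Pisier's interpolation argument in
\cite{SSTT}.

\begin{lemma}\label{split}
Let $W=(w_{ij})$ be a finite orthogonal matrix, and let $\alpha,\beta$ be
non-negative vectors with
$\sum_{i,j}(\alpha_i\beta_j)^rw_{ij}^2\le1$. Then $M=D_\alpha WD_\beta$,
acting on Euclidean space, satisfies $b_k(M)\le2k^{-1/r}$ for all $k$.
\end{lemma}

\begin{proof}
By continuity we may assume that all $\alpha_i$ and $\beta_j$ are
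positive. Put $d_{ij}=\alpha_i\beta_j$ and $\lambda=k^{-1/r}$, and let
$M'$ have entries $\min\{d_{ij},\lambda^2/d_{ij}\}\,w_{ij}$. The
functions
\[
 f_i=\alpha_i^{-1}\chi_{[0,\alpha_i^2]},\qquad
 g_j=\lambda^{-1}\beta_j\,\chi_{[0,\lambda^2/\beta_j^2]}
\]
have norm one in $L_2(0,\infty)$, and
$\lambda\int f_ig_j=\min\{d_{ij},\lambda^2/d_{ij}\}$. Using
$\norm{W}=1$ and then the Cauchy--Schwarz inequality, we get
\[
 \abs{\langle M'u,v\rangle}\le\lambda\int_0^\infty
 \Bigl(\sum_jg_j^2\abs{u_j}^2\Bigr)^{1/2}
 \Bigl(\sum_if_i^2\abs{v_i}^2\Bigr)^{1/2}
 \le\lambda\norm{u}_2\norm{v}_2.
\]
Thus $\norm{M'}\le\lambda$. The entries of $M-M'$ vanish unless
$d_{ij}>\lambda$. Since $r>2$,
\[
 \norm{M-M'}_{\mathrm{HS}}^2\le\sum_{d_{ij}>\lambda}d_{ij}^2w_{ij}^2
 \le\lambda^{2-r}\sum_{i,j}d_{ij}^rw_{ij}^2\le k\lambda^2.
\]
So among any $k$ orthonormal vectors there is one, say $u$, with
$\norm{(M-M')u}_2\le\lambda$, and then $\norm{Mu}_2\le2\lambda$.
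\end{proof}

\begin{theorem}\label{Ufss}
The operator $U\colon\ell_p\to\ell_q$ is bounded, and
$b_k(U)\le2Ck^{-1/r}$ for all $k$. In particular, $U$ is FSS.
\end{theorem}

\begin{proof}
Let $V=U_1\oplus\dots\oplus U_m$ and $W=W_1\oplus\dots\oplus W_m$, and
let $N_i$ be the size of the block containing the index $i$. Take
$\alpha$ and $\beta$ from Lemma~\ref{weights}, applied to $V$ and $k$.
Then $D_\alpha VD_\beta=D_{\tilde\alpha}WD_\beta$, where
$\tilde\alpha_i=N_i^{1/r}\alpha_i$. Since $w_{ij}^2\le1/N_i$ and
$r\ge s,t$,
\[
 \sum_{i,j}(\tilde\alpha_i\beta_j)^rw_{ij}^2\le
 \sum_i\alpha_i^r\sum_j\beta_j^r\le1.
\]
Lemmas~\ref{weights} and~\ref{split} give $b_k(V)\le2Ck^{-1/r}$,
independently of $m$. The case $k=1$ shows that $U$ is bounded, and
\eqref{sections} finishes the proof.
\end{proof}

\begin{remark}
For $q=p'$ the order $k^{-1/r}$ is exact. Indeed, for $x\in\ell_p^N$,
\[
 \norm{U_nx}_q\ge N^{-1/r}\norm{U_nx}_2=\norm{x}_2\ge N^{-1/r}\norm{x}_p,
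\]
so $b_N(U)\ge N^{-1/r}$ whenever $N=2^n$.
\end{remark}

\section{An operator outside $\JH$}\label{sec:not}

As in \cite{SSTT}, we test $U$ on the columns of the Hadamard matrices.
Their orthogonality makes a factorization criterion unnecessary.

\begin{proposition}\label{Unot}
$U\notin\JH$.
\end{proposition}

\begin{proof}
The adjoint of $U$ is the operator \eqref{Udef} for the pair $(q',p')$.
Passing to adjoints if necessary, we may therefore assume that
$p'\le q$. Let $e_1,\dots,e_N$ be the unit vectors of the $n$-th block,
and put $x_i=N^{-1/p}H_ne_i$. Then $\norm{x_i}_p=1$ and $Ux_i=e_i$.

Let $X\colon\ell_p\to\ell_2$ and $Y\colon\ell_2\to\ell_q$ be bounded.
Since $W_n$ is orthogonal,
\[
 \frac1N\sum_{i=1}^N\norm{Xx_i}_2^2
 =N^{-2/p}\sum_{j=1}^N\norm{Xe_j}_2^2\le N^{1-2/p}\norm{X}^2.
\]
Hence $\norm{Xx_i}_2\le N^{1/2-1/p}\norm{X}$ for some $i$, and
\[
 \norm{U-YX}\ge\norm{e_i-YXx_i}_q\ge1-N^{1/2-1/p}\norm{X}\norm{Y}.
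\]
Letting $n\to\infty$, we get $\norm{U-YX}\ge1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
We noted in Section~2 that $\iK\subseteq\iJ$, and the rest of (\ref{m1})
is Proposition~\ref{noncompact}. Part (\ref{m2}) is
Theorem~\ref{nonfss}. Theorem~\ref{Ufss} and Proposition~\ref{Unot} show
that $U\in\fss\setminus\JH$; with Proposition~\ref{rademacher} this gives
(\ref{m3}). The operator $\Ipq$ is not compact and factors through
$\ell_2$, so $\iK\subsetneq\JI\subseteq\JH$. By (\ref{m3}) we then have
$\fss\ne\iK$, and (\ref{m1}) yields $\JI\subseteq\fss$. This proves
(\ref{m4}). Finally, two incomparable ideals are both proper and both
strictly larger than their intersection, so the four ideals are distinct
and proper.
\end{proof}

\begin{remark}
In \cite{SSTT}, Theorem~\ref{nonfss} and the finite strict singularity of
$U$ are also stated for some boundary exponents. These cases are not
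needed for Theorem~\ref{main}, but they follow easily.

Since $\Delta_2(\xi,\eta)=\abs{\eta}^2$, Lemma~\ref{weights} holds for
$p=2$ with $\beta\equiv1$, and for $q=2$ with $\alpha\equiv1$. Hence
Section~\ref{sec:hilbert} is valid for $1<p\le2\le q<\infty$.

Next let $1\le p\le2\le q\le\infty$ with $(p,q)\ne(2,2),(1,\infty)$, and
put $\rho=\min\{p',q\}<\infty$. Then $U=\bigoplus_nN^{-1/\rho}H_n$
factors as
\[
 \ell_p\hookrightarrow\ell_{\rho'}\xrightarrow{\ U\ }\ell_\rho
 \hookrightarrow\ell_q.
\]
If $\rho>2$, the middle factor is FSS by Theorem~\ref{Ufss}. If $\rho=2$,
it is an isometry, and one of the outer factors is an inclusion
$\ell_u\hookrightarrow\ell_v$ with $u<v$. Every such inclusion is FSS by
\cite{Milman}.
\end{remark}

\end{document}
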